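\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\bth}{\boldsymbol\theta}

\begin{document}

\title{Toeplitz shifts of finite topological rank and infinite Toeplitz rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a linearly recurrent Toeplitz shift of topological rank two whose Toeplitz rank is infinite. It is not even a factor of a constant-length $S$-adic shift on alphabets of bounded size. We also show that the complexity of a Toeplitz shift can eventually exceed any subquadratic function in topological rank two, and any subexponential function in topological rank three. Both statements are sharp, and they give a negative answer to a question of Donoso, Durand, Maass and Petite. Finally, every minimal Cantor system of topological rank $K\geq2$ with an infinite odometer factor is strongly orbit equivalent, and measurably isomorphic, to a Toeplitz shift of topological rank at most $K$. In particular, a Toeplitz shift of topological rank two can have irrational measurable eigenvalues.
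\end{abstract}

\maketitle

\section{Introduction}

In \cite{GJ}, Gjerde and Johansen identified Toeplitz shifts as the expansive Bratteli--Vershik systems that can be represented with towers of equal height at each level. A different restriction on a representation is that the number of towers at each level be bounded, and the least possible bound is the \emph{topological rank} of the system. A Toeplitz shift has \emph{finite Toeplitz rank} if a single representation meets both requirements; see Section~\ref{sec:ranks}. In this article we ask whether a Toeplitz shift of finite topological rank must have finite Toeplitz rank, and whether it must at least behave as if it did.

The distinction matters because several structural results need both requirements at once. Bressaud, Durand and Maass \cite{BDM} use such representations to prove that all measurable eigenvalues are rational, and Fuhrmann, Kellendonk and Yassawi \cite{FKY} use them to characterise tameness. The latter authors point out that they cannot exclude a Toeplitz shift of finite topological rank and infinite Toeplitz rank. Gao, Li, Peng and Sun \cite{GLPS} took up this problem, and found a Toeplitz shift of topological rank two whose Toeplitz rank is not two. There is a related question about word complexity. Donoso, Durand, Maass and Petite \cite{DDMP} proved that minimal shifts of non-superlinear complexity have finite topological rank. They showed that the converse fails in general, and asked whether it holds for Toeplitz shifts \cite[Section 8]{DDMP}. Thus, for Toeplitz shifts, we have
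\begin{equation}\label{eq:chain}
\text{finite Toeplitz rank}\ \Longrightarrow\ \text{non-superlinear complexity}\ \Longrightarrow\ \text{finite topological rank},
\end{equation}
the first implication being elementary (Lemma~\ref{lem:tiled}). We show that neither implication can be reversed, even in topological rank two.

In Theorem~\ref{thm:complexity} we construct regular Toeplitz shifts of topological rank two whose complexity is eventually larger than any given subquadratic function, and of topological rank three whose complexity is eventually larger than any given subexponential function. These are the largest rates allowed to any minimal shift of these ranks. Toeplitz shifts with zero entropy and large complexity along a subsequence are constructed in \cite{CD}. Here the rank is controlled and the lower bound holds at all large lengths, as it must to refute the converse of the second implication.

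The first implication fails to reverse for a subtler reason. In Theorem~\ref{thm:LR} we construct a \emph{linearly recurrent} Toeplitz shift of topological rank two and infinite Toeplitz rank. Its complexity is linear, so the obstruction cannot be the number of words. It is arithmetic: the ratio between the heights of the towers and their greatest common divisor tends to infinity. We make this ratio grow so slowly that there are enough levels to move the required periodic positions, one at a time, onto the boundaries between towers.

Finally, we show that the Toeplitz property costs nothing in rank as far as orbit equivalence and invariant measures are concerned. Theorem~\ref{thm:model} turns any system of finite topological rank with an infinite odometer factor into a Toeplitz shift by reordering a small proportion of the edges of its diagram. This is a rank-preserving counterpart, over odometers, of the theorems of Furstenberg and Weiss \cite{FW} and of Downarowicz and Lacroix \cite{DL} on almost one-to-one extensions. Example~\ref{ex:irrational} then shows that the rationality theorem of \cite{BDM} does not extend from finite Toeplitz rank to finite topological rank.

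Section~\ref{sec:prelim} contains the definitions and the results that we quote. Section~\ref{sec:complexity} deals with complexity, Section~\ref{sec:LR} with the linearly recurrent example, and Section~\ref{sec:model} with Toeplitz models. The last three sections are independent of one another.

\section{Preliminaries}\label{sec:prelim}

A \emph{shift} is a closed subset $X$ of $\A^\Z$, with $\A$ finite, that is invariant under the left shift $\sigma$. We write $P_X(N)$ for the number of words of length $N$ in its language. The complexity of $X$ is \emph{non-superlinear} if $\liminf_N P_X(N)/N<\infty$. By the Morse--Hedlund theorem, $P_X(N)>N$ for all $N$ when $X$ is infinite. A minimal shift is \emph{linearly recurrent} if there is an integer $L$ such that, for all $N$, each of its words of length $N$ occurs in each of its words of length $LN$. In that case $P_X(N)\leq LN$.

A sequence $x\in\A^\Z$ is \emph{Toeplitz} if for each $i$ there is $p\geq1$ with $x_{i+kp}=x_i$ for all $k\in\Z$. It is \emph{regular} if the density of the indices for which a given $p$ works has supremum $1$. A (regular) \emph{Toeplitz shift} is an infinite orbit closure of a (regular) Toeplitz sequence, and regular Toeplitz shifts are uniquely ergodic. Given an unbounded sequence $(p_n)$ with $p_n\mid p_{n+1}$, the \emph{odometer with scale $(p_n)$} is addition of $1$ on $\varprojlim\Z/p_n\Z$. All our odometers are therefore infinite. A minimal shift is Toeplitz if and only if it has a factor map onto an odometer with a singleton fibre, and this odometer is then its maximal equicontinuous factor. For these facts see \cite{Dow}.

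\subsection{$S$-adic shifts}

Let $\bth=(\theta^{(n)})_{n\geq0}$ be a \emph{directive sequence} of morphisms $\theta^{(n)}\colon\A_{n+1}\to\A_n^+$, and put $\theta^{[m,n)}=\theta^{(m)}\circ\dots\circ\theta^{(n-1)}$. For a word $u$ over $\A_n$ we write $W_n(u)=\theta^{[0,n)}(u)$. The words $W_n(a)$, $a\in\A_n$, are the \emph{$n$-supertiles}, and $h_n(a)=|W_n(a)|$ are their \emph{heights}. The shift $X_{\bth}$ consists of the sequences all of whose subwords occur in supertiles.

The \emph{Parikh vector} of a word is the column vector that counts its letters. The \emph{incidence matrix} $M_n$ has the Parikh vector of $\theta^{(n)}(a)$ as its column $a$, so that the row vectors of heights satisfy $h_{n+1}=h_nM_n$. The sequence $\bth$ is \emph{primitive} if for each $m$ some product $M_m\cdots M_{n-1}$ is positive; then $X_{\bth}$ is minimal. It is \emph{proper} if for each $m$ there is $n$ such that the words $\theta^{[m,n)}(a)$ have a common first letter and a common last letter. It is \emph{constant-length} if each $h_n$ is a constant vector.

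We refer to \cite{BSTY} for \emph{recognizability}. It implies that the decomposition of a point of $X_{\bth}$ into $n$-supertiles that comes from $\bth$ is unique, and depends continuously on the point.

\subsection{Bratteli--Vershik systems and ranks}\label{sec:ranks}

Every minimal Cantor system is conjugate to the Vershik map of a simple, properly ordered Bratteli diagram \cite{HPS}. Let $V_n$ be the set of vertices at level $n$. The paths from the root to $a\in V_n$ are the floors of a \emph{tower} of height $h_n(a)$. For an infinite path $x$, we let $f_n(x)\geq0$ be the number of its floor at level $n$. Listing in order the sources of the edges into each vertex of $V_{n+1}$ defines a morphism $\theta^{(n)}\colon V_{n+1}\to V_n^+$. The \emph{height} of an edge is the height of its source, and its \emph{offset} is the total height of the edges that precede it. Thus $f_{n+1}(x)-f_n(x)$ is the offset of the edge of $x$ between levels $n$ and $n+1$.

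The \emph{topological rank} of the system is the least value of $\sup_n|V_n|$ over all such representations. For a Toeplitz shift, the \emph{Toeplitz rank} is the least value over the representations in which each $h_n$ is constant. A shift of Toeplitz rank at most $K$ is called a \emph{strong Toeplitz subshift of rank $K$} in \cite{GLPS}. It is conjugate to the shift generated by a primitive constant-length directive sequence on alphabets of size at most $K$.

We use the following known results.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item Let $\bth$ be primitive and proper, with $|\A_n|=K$ and $M_n$ invertible over $\mathbb Q$ for all $n$, and suppose that $X_{\bth}$ is infinite. Then $\bth$ is recognizable \cite[Theorem 4.6]{BSTY}, and so $X_{\bth}$ has topological rank at most $K$ \cite[Theorem 4.1]{DDMP}.
\item A minimal Cantor system of topological rank one is an odometer. If its topological rank is finite, it is either an odometer or conjugate to a shift \cite{DM}.
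\item A minimal shift of finite topological rank has zero entropy. If the rank is two, then $\liminf_N P_X(N)/N^2=0$; see \cite{DDMP}.
\item Two proper orders on the same simple Bratteli diagram define strongly orbit equivalent systems \cite{GPS}.
\end{enumerate}
\end{theorem}

To show that a Toeplitz rank is infinite we will rule out the following weaker property, which does not mention representations.

\begin{definition}[Bounded tilings]
A minimal shift $X$ is \emph{boundedly tiled} if there is $K$ such that, for arbitrarily large $p$, some point of $X$ is a concatenation of words taken from a set of at most $K$ words of length $p$.
\end{definition}

\begin{lemma}\label{lem:tiled}
Let $\bth$ be a primitive constant-length directive sequence on alphabets of bounded size. Then every infinite shift that is a factor of $X_{\bth}$ is boundedly tiled. In particular, shifts of finite Toeplitz rank are boundedly tiled. Boundedly tiled shifts have non-superlinear complexity.
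\end{lemma}

\begin{proof}
Let $K$ bound the sizes of the alphabets. Take $n$ so large that the common height $p$ of the $n$-supertiles exceeds the radius of the factor map. The image of a concatenation of $n$-supertiles is a concatenation of words of length $p$, each determined by three consecutive supertiles. There are at most $K^3$ such words. For the last statement, if a point of a minimal shift $X$ is built from $K$ words of length $p$, then $P_X(p)\leq K^2p$.
\end{proof}

\section{Complexity and topological rank}\label{sec:complexity}

We call $f\colon\N\to[1,\infty)$ \emph{subquadratic} if $f(N)/N^2\to0$, and \emph{subexponential} if $\log f(N)/N\to0$.

\begin{theorem}\label{thm:complexity}
Let $Z$ be an odometer. Suppose that either $K=2$ and $f$ is subquadratic, or $K=3$ and $f$ is subexponential. Then there is a regular Toeplitz shift $X$ of topological rank at most $K$, with maximal equicontinuous factor $Z$, such that $P_X(N)\geq f(N)$ for all large $N$.
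\end{theorem}

The supertiles at level $n$ will be concatenations of words of a common length $p_n$, which we call tiles. The Toeplitz property only involves the tiles, while the rank only involves the supertiles. So we may use many tiles, provided that we store almost all of them in one long supertile. Listing all short words inside a long one is a standard way to raise complexity; compare the example of rank two in \cite{DDMP}.

\begin{proof}
We may assume that $f(N)\geq N$. All alphabets are $\A=\{0,\dots,K-1\}$, and $p_0=1$. Any mention of the letter $2$ is to be ignored when $K=2$. We choose the numbers $p_n$, $n\geq1$, from a scale of $Z$, and the morphisms, so that for all $n$:
\begin{enumerate}
\item[(a)] $h_n(0)=h_n(2)=p_n$, and $h_n(1)=\lambda_np_n$ for an integer $\lambda_n$;
\item[(b)] $M_0,\dots,M_{n-1}$ are invertible;
\item[(c)] when $W_n(1)$ is cut into $\lambda_n$ words of length $p_n$, none of them equals $W_n(0)$.
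\end{enumerate}
These hold for $n=0$. By (b), words $u$ with different Parikh vectors have different images $W_n(u)$. We call $W_n(0)$, $W_n(2)$ and the pieces in (c) the \emph{$n$-tiles}.

\smallskip\noindent\emph{A preliminary count.}
Let $F_n(N)$ be the number of words of length $N$ that occur in some $W_n(u)$, $u\in\A^*$, and put $k=\lfloor N/p_n\rfloor$. If $K=3$, then $F_n(N)\geq2^k$, since $W_n(0)\neq W_n(2)$. If $K=2$, take $i\geq0$ and $j\geq1$ with $i+j\leq k$. Consider the last $i$ tiles of $W_n(1^k)$, followed by $W_n(0^j1^k)$. By (c), the first $k$ tiles of this word determine $i$ and $j$, so that $F_n(N)\geq k^2/2$. In both cases there is a number $L_n$, \emph{depending only on $p_n$ and $f$}, such that
\begin{equation}\label{eq:free}
F_n(N)\geq f(N)\qquad\text{for all }N\geq L_n .
\end{equation}
We take $L_0<L_1<\cdots$.

\smallskip\noindent\emph{The inductive step.}
Write $\lambda=\lambda_n$, and call $|W_n(u)|/p_n$ the \emph{weight} of $u$. In both cases $f$ is subexponential. So we can choose $p_{n+1}=rp_n$ with $r\geq32\lambda$ and
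\begin{equation}\label{eq:subexp}
f(N)\leq2^{N/(32\lambda p_n)}\qquad\text{for all }N\geq p_{n+1}/8 .
\end{equation}
This fixes $L_{n+1}$. Let $z=01\cdots(K-1)\,0^{\lceil r/2\rceil}$. For a word $u$ of weight at most $r/4+\lambda$, let $B(u)$ be the word of weight $r$ obtained by appending zeros to $zu$. At least one zero is appended, because $zu$ has weight at most $3r/4+2\lambda+3<r$. Let $\mathcal B$ be the set of words $B(1u)$ where $u$ has weight at most $r/4$. We define
\[
\theta^{(n)}(0)=B(0),\qquad \theta^{(n)}(2)=B(2),
\]
and we let $\theta^{(n)}(1)$ be the concatenation, in any order, of all products of $\lceil L_{n+1}/p_{n+1}\rceil$ words of $\mathcal B$.

Property (a) is clear. The words $B(0)$ and $B(2)$ contain the letter $1$ once, and each word of $\mathcal B$ contains it at least twice. This gives (c). It also shows that the linear form ``number of ones minus weight$/r$'' vanishes on columns $0$ and $2$ of $M_n$ and is positive on column $1$. Columns $0$ and $2$ are distinct and have the same weight, so they are independent, and (b) follows.

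Every $\theta^{(n)}(a)$ contains all letters, and begins and ends with $0$. Hence $\bth$ is primitive and proper. Put $X=X_{\bth}$.

\smallskip\noindent\emph{The complexity.}
Let $L_n\leq N\leq L_{n+1}$. Suppose first that $N\leq p_{n+1}/8$. A word counted by $F_n(N)$ occurs in some $W_n(u)$ of length at most $N+2\lambda p_n\leq p_{n+1}/4$. It therefore occurs in $W_n(B(1u))$, and so in $X$. By \eqref{eq:free}, $P_X(N)\geq f(N)$.

Now suppose that $N>p_{n+1}/8$, and let $k=\lfloor r/(8\lambda)\rfloor\geq r/(16\lambda)$. The words $W_n(0^\lambda)$ and $W_n(1)$ are distinct and have the same length. So the products $u$ of $k$ factors from $\{0^\lambda,1\}$ give $2^k$ distinct words $W_n(u)$ of length $k\lambda p_n<N$, and $2^k$ distinct words $W_n(B(1u))$. If $N<p_{n+1}$, the former show that $P_X(N)\geq2^k$. If $N\geq p_{n+1}$, every product of $t=\lfloor N/p_{n+1}\rfloor$ of the latter occurs in $W_{n+1}(1)$, so that $P_X(N)\geq2^{kt}$. In either case $P_X(N)\geq2^{N/(32\lambda p_n)}$, which is at least $f(N)$ by \eqref{eq:subexp}.

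Thus $P_X(N)\geq f(N)$ for all $N\geq L_0$. In particular $X$ is infinite. By Theorem~\ref{thm:known}(1), $\bth$ is recognizable and $X$ has topological rank at most $K$.

\smallskip\noindent\emph{The Toeplitz property.}
Every $(n+1)$-tile begins and ends with $W_n(0)$. So $x=\lim_nW_n(0).W_n(0)$ is a point of $X$. It is a concatenation of $(n+1)$-tiles starting at the origin, and therefore $x_{[-p_n,p_n)}$ repeats with period $p_{n+1}$. Hence $x$ is Toeplitz. Let $\delta_n$ be the proportion of positions at which the $n$-tiles do not all agree. The $(n+1)$-tiles are concatenations of $n$-tiles and share their first half, so $\delta_{n+1}\leq\delta_n/2$, and $x$ is regular. Finally, by recognizability and (a), the position of the origin in its $n$-supertile, taken modulo $p_n$, defines a factor map $X\to Z$. Its fibre over $0$ is $\{x\}$, so $Z$ is the maximal equicontinuous factor.
\end{proof}

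Taking $K=2$ and $f(N)=N^{3/2}$ answers the question in \cite{DDMP}.

\begin{corollary}
There is a regular Toeplitz shift $X$ of topological rank two such that $P_X(N)/N\to\infty$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:complexity} is sharp by Theorem~\ref{thm:known}(3). In rank two we cannot take $f(N)=\varepsilon N^2$ for any $\varepsilon>0$, and in no finite rank can $f$ grow exponentially. The theorem also shows that the bound along a subsequence that holds in rank two has no analogue in rank three, polynomial or otherwise, beyond zero entropy.
\end{remark}

\section{Linear recurrence and Toeplitz rank}\label{sec:LR}

The shifts just constructed fail to be boundedly tiled because they have too many words. The next result shows that the first implication in \eqref{eq:chain} cannot be reversed either.

\begin{theorem}\label{thm:LR}
There is a linearly recurrent Toeplitz shift of topological rank two that is not boundedly tiled. Its Toeplitz rank is infinite, and it is not a factor of any shift generated by a primitive constant-length directive sequence on alphabets of bounded size.
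\end{theorem}

We work on the alphabet $\{0,1\}$, with $\theta^{(0)}(0)=01$ and $\theta^{(0)}(1)=1$, so that $h_1=(2,1)$. Put
\[
q_n=\gcd\bigl(h_n(0),h_n(1)\bigr),\qquad v^{(n)}=h_n/q_n .
\]
Note that $q_n\mid q_{n+1}$. We first choose the incidence matrices, which determine these quantities, and only afterwards the order of the letters in each word $\theta^{(n)}(a)$.

\subsection{The incidence matrices}

\begin{definition}[Admissible matrices]
An integer matrix $M=(M_{ij})_{i,j\in\{0,1\}}$ is \emph{admissible} if
\[
M_{i0}\geq64\quad\text{and}\quad|M_{i1}-M_{i0}/2|\leq M_{i0}/32\qquad(i=0,1).
\]
\end{definition}

All entries of an admissible matrix are at least $30$. If $M_n$ is admissible for every $n\geq1$, then
\begin{equation}\label{eq:ratio}
\rho_n:=h_n(1)/h_n(0)\in[15/32,17/32]\qquad(n\geq1).
\end{equation}
Let $\mathcal V$ be the set of pairs $v=(v_0,v_1)$ of coprime positive integers such that $v_1$ is odd and $v_0\equiv2v_1\pmod{16}$. We put $\|v\|=\max(v_0/2,v_1)$. The next lemma says that, with finitely many matrices, we can always either increase this norm or keep it from increasing.

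\begin{lemma}\label{lem:control}
There is a finite set $\mathcal M$ of admissible matrices with the following property. For each $v\in\mathcal V$ there are $M^\pm\in\mathcal M$, vectors $v^\pm\in\mathcal V$ and positive integers $g^\pm$ such that
\[
vM^\pm=g^\pm v^\pm,\qquad|\det M^\pm|\geq16g^\pm,\qquad\|v^+\|\geq2\|v\|,\qquad\|v^-\|\leq\|v\|.
\]
\end{lemma}

\begin{proof}
Let $G=2^{40}$. Let $\mathcal M$ consist of the invertible matrices whose columns $0$ and $1$ are $2m+16u$ and $m$, where $m,u\in\Z^2$ satisfy $G/64\leq m_i\leq2G$ and $|u_i|\leq2^{20}$. Such a matrix $M$ is admissible, and $\det M=16\det(u,m)$.

Suppose that a positive integer $e$ divides $v\cdot u$, $v\cdot m$ and $\det(u,m)$, and that $y=v\cdot m/e$ is odd. Then $vM=e(2y+16z,y)$ with $z\in\Z$. The greatest common divisor $g'$ of $2y+16z$ and $y$ is odd, and so divides $z$. Hence $vM=gv'$ with $g=eg'$ and $v'\in\mathcal V$. As $v$ has coprime entries, multiplying by the adjugate of $M$ shows that $g\mid\det M$. Since also $16e\mid\det M$ and $g'$ is odd, we get $16g\mid\det M$. It remains to find suitable $u$, $m$ and $e$.

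For $M^+$, take $u=(1,1)$, $m=(G,G+1)$ and $e=1$. Then $v\cdot m$ is odd and $\det M=16$, so $g=1$ and $\|v^+\|\geq v\cdot m\geq2\|v\|$.

For $M^-$ we take $e=G$. The lattice $\Gamma=\{x\in\Z^2:G\mid v\cdot x\}$ has index $G$ in $\Z^2$. By the pigeonhole principle it contains a non-zero vector $u$ with $|u_i|\leq2^{20}$, and we can take $u$ to be part of a basis $(u,u')$ of $\Gamma$. Put
\[
\ell(x)=\det(u,x),\qquad\omega(x)=2x_0+x_1 .
\]
Then $|\ell(u')|=G$. Since $v\cdot u\equiv v_1\omega(u)\pmod{16}$, the integer $\omega(u)$ is divisible by $16$.

For $\vartheta\in\{1/4,3/4\}$, the vector $\xi=(\vartheta/2,1-\vartheta)$ has entries in $[1/8,1]$, and satisfies $\omega(\xi)=1$ and $\ell(\xi)=u_0-\vartheta\,\omega(u)/2$. If $\omega(u)=0$, then $|\ell(\xi)|=|u_0|\geq1$ for either $\vartheta$, and we set $\beta=1$. Otherwise the two values of $\ell(\xi)$ differ by at least $4$. We then choose $\vartheta$ so that $|\ell(\xi)|\geq2$, and set $\beta=1/2$. Let $j$ be the largest odd integer not exceeding $\beta|\ell(\xi)|$, and let $s=jG/|\ell(\xi)|$. Then $\beta G/3\leq s\leq\beta G$.

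The line $s\xi+\R u$ meets $\Gamma$ in a coset $\pm ju'+\Z u$. The homomorphism $x\mapsto v\cdot x/G\bmod2$ on $\Gamma$ is non-zero, as one sees by evaluating it at $(0,G)$. If it is non-zero at $u$, its values alternate along the coset. If not, it is non-zero at $u'$, and hence on the whole coset, because $j$ is odd. In both cases there is a point $m=s\xi+\tau u$ of $\Gamma$, with $|\tau|\leq1$, for which $v\cdot m/G$ is odd.

We have $G/48-2^{20}\leq m_i\leq G+2^{20}$ and $\det(u,m)=\pm jG$. So $u$ and $m$ define a matrix of $\mathcal M$ to which the second paragraph applies. Moreover
\[
\omega(m)\leq G,\qquad\omega(2m+16u)\leq2G .
\]
Indeed, if $\omega(u)=0$ these two numbers are $s$ and $2s$, and otherwise $s\leq G/2$ and $|\omega(u)|\leq3\cdot2^{20}$. Since $v\cdot x\leq\|v\|\,\omega(x)$ for non-negative $x$, and $g\geq G$, we conclude that $\|v^-\|\leq\|v\|$.
\end{proof}

We now fix the matrices. We have $v^{(1)}=(2,1)\in\mathcal V$. Given $v^{(n)}\in\mathcal V$, we apply Lemma~\ref{lem:control} to it and set
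\[
M_n=\begin{cases}M^+&\text{if }\|v^{(n)}\|<n^{1/3},\\ M^-&\text{otherwise.}\end{cases}
\]
Then $v^{(n+1)}$ is the corresponding $v^\pm$, and $q_{n+1}/q_n$ is the corresponding $g^\pm$. Since $\mathcal M$ is finite, there is $C\geq1$ with $C^{-1}\leq\|v^{(n+1)}\|/\|v^{(n)}\|\leq C$ for all $n\geq1$. An immediate induction now gives
\begin{equation}\label{eq:growth}
n^{1/3}/(2C)\leq\|v^{(n)}\|\leq Cn^{1/3}\qquad(n\geq1).
\end{equation}
We also fix an integer $\Lambda$ such that
\begin{equation}\label{eq:comparable}
\max_ah_{n+1}(a)\leq\Lambda\min_ah_n(a)\qquad(n\geq1).
\end{equation}

\subsection{The order of the letters}

Let $n\geq1$, and let $(m_0,m_1)$ be column $a$ of $M_n$. We will take $\theta^{(n)}(a)$ to be one of the words
\begin{equation}\label{eq:words}
w(d)=0^{d_0}\,1^{d_1}\,0^{m_0-d_0}\,1^{m_1-d_1},\qquad0\leq d_0<m_0,\quad0\leq d_1\leq m_1 .
\end{equation}
The word $w(d)$ has a prefix with Parikh vector $d$ that is followed by the letter $0$. We call $w(0,0)=0^{m_0}1^{m_1}$ the \emph{default} choice.

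A \emph{mark at level $j$} is a pair $(a,t)$, where $0\leq t\leq h_j(a)$ and $q_j\mid t$. We view it as the point at distance $t$ from the left end of $W_j(a)$. It is \emph{resolved} if it is one of the two ends. Once $\theta^{(j-1)}(a)$ is chosen, this point lies in a $(j-1)$-supertile, and so defines a mark at level $j-1$. A resolved mark stays resolved at all lower levels.

To resolve a mark we use the prefix expansions of Dumont and Thomas \cite{DT}, except that we choose the digits first and the morphisms afterwards. The remainders will lie in
\[
\Omega=\bigl\{c\in\R^2:|c_1|\leq1,\ \ 1/8\leq c_0+c_1/2\leq7/8\bigr\}.
\]
The coordinates of a point of $\Omega$ are less than $2$ in absolute value. Also $\Omega+\Z^2=\R^2$: given a point, there are two consecutive integer translates of its second coordinate in $[-1,1]$, and with these the available values of $c_0+c_1/2$ fill a coset of $\frac12\Z$. If $c\in\Omega$ and $M$ is admissible, then
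\[
(Mc)_i=M_{i0}(c_0+c_1/2)+(M_{i1}-M_{i0}/2)\,c_1,
\]
and therefore
\begin{equation}\label{eq:box}
6\leq\tfrac3{32}M_{i0}\leq(Mc)_i\leq\tfrac{29}{32}M_{i0}\leq M_{i0}-6 .
\end{equation}
In the same way, \eqref{eq:ratio} gives $0<h_n\cdot c<h_n(0)$ for $c\in\Omega$ and $n\geq1$.

\begin{lemma}\label{lem:resolve}
Let $R$ be an integer such that $h_i(a)\leq Rq_i$ for all $1\leq i\leq j$ and all $a$, and suppose that $j>2R$. Given a mark at level $j$, we can choose $\theta^{(j-1)},\dots,\theta^{(j-2R)}$, with images of the form \eqref{eq:words}, so that the mark is resolved at level $j-2R$.
\end{lemma}

\begin{proof}
Let the mark be $(a,t)$, and assume that it is not resolved. At each level we specify the image of the letter that carries the mark. All other images take the default value.

\smallskip\noindent\emph{Step 1: moving the mark away from the ends.}
Let $(m_0,m_1)$ be column $a$ of $M_{j-1}$, and let $\rho=\rho_{j-1}$. In units of $h_{j-1}(0)$, the supertile has length $H=m_0+\rho m_1\geq30$, and the mark is at some $x\in(0,H)$.

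If $x<3/16$, we choose $d=(0,0)$, and if $x>H-3/16$, we choose $d=(m_0-1,m_1)$. The mark then lies in a copy of $W_{j-1}(0)$ at one end of $W_j(a)$. Its distance to the nearer end, relative to the height of its supertile, has been multiplied by $H$ and is less than $3/16$. This relative distance is initially at least $1/R$, so we can be in this situation fewer than $R$ times in succession.

Suppose then that $3/16\leq x\leq H-3/16$. As $d$ varies, the numbers $d_0+\rho d_1$ run from $0$ to $H-1$. Their gaps are at most $17/32$, because we can always add $\rho$ or $1-\rho$ until we reach $H-1$. So there is $d$ with $x-d_0-\rho d_1\in[3/16,13/16]$, and we choose $w(d)$.

After at most $R$ levels we thus reach a level $i\geq j-R$ at which the mark is $(0,t)$, for a new value of $t$ with $t/h_i(0)\in[3/16,13/16]$.

\smallskip\noindent\emph{Step 2: a vector with a finite expansion.}
By \eqref{eq:ratio}, the segment
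\[
I=\{c\in\R^2:h_i\cdot c=t,\ |c_1|\leq1\}
\]
lies in $\Omega$. Let $\kappa_l$ be the column vector $(v^{(l)}_1,-v^{(l)}_0)$, which generates the integer vectors orthogonal to $h_l$. The endpoints of $I$ differ by $(2/v_0^{(i)})\kappa_i$, and $v_0^{(i)}\leq R$. The identity $MJM^{\mathsf T}=(\det M)J$, for $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, gives
\[
M_l\,\kappa_{l+1}=\frac{\det M_l}{q_{l+1}/q_l}\,\kappa_l .
\]
By Lemma~\ref{lem:control} this factor is at least $16$ in absolute value. Hence $M_{i-R}\cdots M_{i-1}I$ is a segment of the line $h_{i-R}\cdot y=t$ that is at least as long as $\kappa_{i-R}$. Since $q_{i-R}\mid t$, this line contains a coset of $\Z\kappa_{i-R}$ consisting of integer points. So there is $c^{(i)}\in I$ with
\begin{equation}\label{eq:integral}
M_{i-R}\cdots M_{i-1}\,c^{(i)}\in\Z^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the expansion.}
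Suppose that the mark at level $l$ is $(0,h_l\cdot c^{(l)})$ with $c^{(l)}\in\Omega$, as it is for $l=i$. Choose $d\in\Z^2$ such that $c^{(l-1)}:=M_{l-1}c^{(l)}-d$ lies in $\Omega$. By \eqref{eq:box}, $d$ is allowed in \eqref{eq:words} for column $0$, and we set $\theta^{(l-1)}(0)=w(d)$. We have
\[
h_l\cdot c^{(l)}=h_{l-1}\cdot d+h_{l-1}\cdot c^{(l-1)},\qquad0<h_{l-1}\cdot c^{(l-1)}<h_{l-1}(0),
\]
so the mark at level $l-1$ is $(0,h_{l-1}\cdot c^{(l-1)})$.

We do this $R-1$ times. Then $d:=M_{i-R}\,c^{(i-R+1)}$ differs from the vector in \eqref{eq:integral} by an integer vector, so $d\in\Z^2$. It is allowed by \eqref{eq:box}, and we set $\theta^{(i-R)}(0)=w(d)$. The mark now lies at the end of the prefix with Parikh vector $d$. It is therefore resolved at level $i-R\geq j-2R$.
\end{proof}

We can now define all the morphisms, together with levels $1=n_0<n_1<\cdots$. Given $n_k$, choose $n=n_{k+1}$ so large that
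\[
n-4R^2>n_k,\qquad\text{where }R=\lceil2Cn^{1/3}\rceil .
\]
By \eqref{eq:growth} we have $h_i(a)\leq Rq_i$ for $1\leq i\leq n$, so there are at most $2R$ unresolved marks at level $n$. We resolve them one after another, working downwards from level $n$. Each time we apply Lemma~\ref{lem:resolve} to the next mark, at the level reached so far. This uses at most $4R^2$ levels. All remaining morphisms $\theta^{(i)}$ with $n_k\leq i<n_{k+1}$, among them $\theta^{(n_k)}$, take the default values.

Every mark at level $n_{k+1}$ is then resolved at level $n_k+1$. Since both images under $\theta^{(n_k)}$ begin with $0$ and end with $1$, we obtain the following.
\begin{itemize}
\item[$(\ast)$] In any concatenation of $n_{k+1}$-supertiles, every point whose distance from a supertile boundary is a multiple of $q_{n_{k+1}}$ is preceded by $W_{n_k}(1)$ and followed by $W_{n_k}(0)$.
\end{itemize}

\subsection{Properties of the shift}

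Let $X=X_{\bth}$ for the directive sequence just defined.

\begin{lemma}\label{lem:properties}
The shift $X$ is infinite, linearly recurrent and Toeplitz, and its topological rank is two.
\end{lemma}

\begin{proof}
The sequence $\bth$ is primitive, and it is proper because of the morphisms $\theta^{(n_k)}$. Each word \eqref{eq:words} contains $00$ and $11$. A product of two such words also contains $01$ and $10$. So, for $n\geq1$, every $(n+2)$-supertile contains all four words $W_n(ab)$.

Given $N$, let $n\geq1$ be least such that $\min_ah_n(a)\geq N$. Any word of $X$ of length $N$ occurs in some $W_n(ab)$, and hence in every $(n+2)$-supertile. By \eqref{eq:comparable} these supertiles have length at most $\Lambda^3N$. So $X$ is linearly recurrent with constant $L=2\Lambda^3$.

Suppose that $X$ is periodic, with least period $d$. Two occurrences of a word of length at least $d$ are then congruent modulo $d$. As $W_n(aa)$ occurs in $X$, we get $d\mid h_n(a)$ for both letters and all large $n$. The Parikh vectors of $W_n(0)$ and $W_n(1)$ are then proportional, which contradicts the invertibility of the incidence matrices. So $X$ is infinite, and its topological rank is two by Theorem~\ref{thm:known}(1) and (2).

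By $(\ast)$, $W_{n_k}(1)$ is a suffix and $W_{n_k}(0)$ is a prefix of both $n_{k+1}$-supertiles. So
\[
x=\lim_kW_{n_k}(1).W_{n_k}(0)
\]
is a point of $X$. By $(\ast)$ again, the word $W_{n_k}(1).W_{n_k}(0)$ occurs in $x$ at every multiple of $q_{n_{k+1}}$. Hence $x$ is Toeplitz.
\end{proof}

The definition of a bounded tiling does not require the tiles to be recognizable, so a long word may be placed in several ways relative to them. We bound the number of ways by showing that too many overlapping tiles would force periodicity. This kind of count goes back to Dekking \cite{Dek}, and is used for $S$-adic shifts in \cite[proof of Theorem 9]{BMY}.

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
By Lemmas~\ref{lem:tiled} and~\ref{lem:properties}, it remains to show that $X$ is not boundedly tiled. Suppose that $y\in X$ is a concatenation of words from a set $\mathcal T$ of at most $K$ words of length $p$, starting at the multiples of $p$. For a word $W$ of $X$, let $\Phi(W)\subset\Z/p\Z$ be the non-empty set of residues of the positions at which $W$ occurs in $y$.

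We claim that $|\Phi(W)|\leq D:=KL$ whenever $|W|\geq2p$. First, a word of $X$ of length $p$ cannot have a period $d\leq p/L$. Otherwise it would contain all words of $X$ of length $d$, while having at most $d$ subwords of that length, and $X$ would be finite. So two occurrences of the same word of length $p$ are more than $p/L$ apart. Now, each residue in $\Phi(W)$ gives a different $t\in[0,p)$ such that the subword of $W$ of length $p$ at position $t$ belongs to $\mathcal T$. Each word of $\mathcal T$ accounts for at most $L$ values of $t$, and the claim follows.

Let $m\geq2$ be least such that $\min_ah_m(a)\geq2p$. For $j\geq m$ put $D_j=\max_a|\Phi(W_j(a))|$, so that $1\leq D_j\leq D$. For any letters $a$ and $b$, the word $W_j(aa)$ occurs in $W_{j+1}(b)$ at some position $t$. Writing $\Phi=\Phi(W_{j+1}(b))$, we get
\begin{equation}\label{eq:phases}
\Phi(W_j(a))\supset(\Phi+t)\cup(\Phi+t+h_j(a)).
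\end{equation}
In particular $D_j\geq D_{j+1}$, and so $D_j=D_{j+1}$ for some $j$ with $m\leq j<m+D$. Take $b$ with $|\Phi|=D_{j+1}$. Then \eqref{eq:phases} forces $\Phi+h_j(a)=\Phi$ for both letters $a$, and hence $\Phi+q_j=\Phi$. The order of $q_j$ in $\Z/p\Z$ is therefore at most $D$, which gives $p\leq Dq_j$. On the other hand, \eqref{eq:comparable} and the choice of $m$ give $\max_ah_j(a)\leq2p\Lambda^D$. Thus
\[
\|v^{(j)}\|\leq2D\Lambda^D .
\]
For fixed $K$ the right-hand side does not depend on $p$, while $j\geq m$ tends to infinity with $p$. By \eqref{eq:growth}, $p$ is bounded in terms of $K$.
\end{proof}

\section{Toeplitz models and irrational eigenvalues}\label{sec:model}

We say that two minimal Cantor systems are \emph{measurably isomorphic} if they have invariant Borel subsets, of full measure for every invariant probability measure, on which they are conjugate by a Borel bijection.

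Furstenberg and Weiss \cite{FW} produce almost one-to-one extensions by moving a fixed word to prescribed positions, and this leads to Toeplitz models in \cite{DL}. Toeplitz representatives of strong orbit equivalence classes are studied by Sugisaki \cite{Sug}. To keep control of the rank, we only permute whole towers inside higher towers, so that the diagram itself does not change. Reordering a diagram was used by Durand, Frank and Maass \cite{DFM} to remove irrational continuous eigenvalues while keeping the measurable ones.

\begin{theorem}\label{thm:model}
Let $(X,T)$ be a minimal Cantor system of topological rank $K<\infty$ that has an odometer as a factor. Then there is a Toeplitz shift of topological rank at most $\max(K,2)$ that is both strongly orbit equivalent and measurably isomorphic to $(X,T)$.
\end{theorem}

\begin{lemma}\label{lem:reorder}
Consider two proper orders on the same simple Bratteli diagram, whose path space is infinite. For $n\geq1$, let $S_n$ be the set of edges between levels $n$ and $n+1$ whose offsets in the two orders differ. Suppose that, for every $b\in V_{n+1}$, the edges of $S_n$ into $b$ have total height at most $\varepsilon_nh_{n+1}(b)$, where $\sum_n\varepsilon_n<\infty$. Then the two Vershik maps are measurably isomorphic.
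\end{lemma}

\begin{proof}
Let $T,T'$ be the Vershik maps, and $f_n,f_n'$ the floor numbers. Let $X_0$ be the set of paths that use only finitely many edges of $\bigcup_nS_n$, and are not cofinal with the minimal or maximal path of either order. This set is invariant under both maps. A probability measure that is invariant under either map is non-atomic and gives equal mass to the floors of each tower. So the paths through $S_n$ have measure at most $\varepsilon_n$, and $X_0$ has full measure by the Borel--Cantelli lemma.

Let $\varphi_n(x)$ be the path that agrees with $x$ from level $n$ onwards and satisfies $f_n'(\varphi_n(x))=f_n(x)$. If $x$ does not pass through $S_n$, then $\varphi_{n+1}(x)=\varphi_n(x)$. Hence $\varphi=\lim_n\varphi_n$ is a Borel map from $X_0$ to itself. Exchanging the two orders gives its inverse. For $x\in X_0$ and all large $n$, the paths $x$ and $Tx$ agree from level $n$ onwards and $f_n(Tx)=f_n(x)+1$. Therefore $\varphi\circ T=T'\circ\varphi$.
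\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Represent $(X,T)$ by a simple, properly ordered diagram with at most $K$ vertices at each level, and let $q_n$ be the greatest common divisor of the heights at level $n$. The sets $\{f_n=0\}$ decrease to the minimal path. So any factor map onto $\Z/q\Z$ is constant on $\{f_n=0\}$ for large $n$, and then $q\mid q_n$. Our hypothesis thus gives $q_n\to\infty$.

We choose levels $1=n_1<n_2<\cdots$ as follows. Let $m=n_k$ and $H=\max_ah_m(a)$. There is an integer $A$ such that every multiple $e$ of $q_m$ in $[0,H)$ can be written as
\begin{equation}\label{eq:bezout}
e=\sum_{a\in V_m}c_ah_m(a),\qquad c_a\in\Z,\quad|c_a|\leq A .
\end{equation}
By simplicity, there is $\ell$ such that every subword of length $\ell$ of any $\theta^{[m,n)}(b)$ contains each letter of $V_m$ at least $A$ times. Choose $n=n_{k+1}$ with $q_n\geq2^{k+2}(\ell+1)H$.

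We telescope the diagram to the levels $n_k$, and change the order of the edges between levels $m=n_k$ and $n=n_{k+1}$. Let $b\in V_n$, and let $t$ be a multiple of $q_n$ with $0<t<h_n(b)$. Let $s$ be the largest offset of an edge into $b$ such that $s\leq t$, and write $e=t-s$ as in \eqref{eq:bezout}. Consider the $\ell$ edges just before position $s$ and the $\ell$ edges just after it. For each $a$, transfer $c_a$ edges with source $a$ from the second group to the first, or $-c_a$ edges in the other direction if $c_a<0$. Then list the first group before the second. After this permutation of $2\ell$ consecutive edges, $t$ is the offset of an edge.

The permuted edges lie within distance $(\ell+1)H\leq q_n/8$ of $t$. So the permutations for different $t$ do not interfere, and we perform all of them. They do not involve the first or last edge into $b$, so the new order is proper. The permuted edges into $b$ have total height at most $2\ell H\,h_n(b)/q_n\leq2^{-k}h_n(b)$. By Lemma~\ref{lem:reorder} and Theorem~\ref{thm:known}(4), the new system $Y$ is measurably isomorphic and strongly orbit equivalent to $(X,T)$. Its topological rank is at most $K$.

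Let $f'$ denote floor numbers in the new order. The map $y\mapsto(f'_{n_k}(y)\bmod q_{n_k})_k$ is a factor map from $Y$ onto the odometer with scale $(q_{n_k})$. If $y$ is sent to $0$, then $f'_{n_{k+1}}(y)$ is a multiple of $q_{n_{k+1}}$, and so is the offset of an edge. Hence $f'_{n_k}(y)=0$ for every $k$, and $y$ is the minimal path. The factor map thus has a singleton fibre. By Theorem~\ref{thm:known}(2), $Y$ is either conjugate to a Toeplitz shift, in which case we are done, or is an odometer.

Suppose that $Y$ is an odometer. Choose a scale $(p_n)_{n\geq1}$ for it with $p_1=1$ and $r_n=p_{n+1}/p_n\geq2^{n+1}$. Then $Y$ is represented by the diagram with $V_n=\{0,1\}$, heights $p_n$, and
\[
\theta^{(n)}(0)=\theta^{(n)}(1)=001\,1^{r_n-3}\qquad(n\geq1).
\]
Exchange two edges at each level, so that $\theta^{(n)}(1)$ becomes $010\,1^{r_n-3}$. The new system $Y'$ is strongly orbit equivalent to $Y$, and is measurably isomorphic to it by Lemma~\ref{lem:reorder} with $\varepsilon_n=2/r_n$. As above, it maps onto the odometer with a singleton fibre.

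Coding orbits of $Y'$ by the vertex at level $1$ gives a shift whose language contains the words $\theta^{[1,n)}(0)$ and $\theta^{[1,n)}(1)$. These two words are distinct, have the same length, and have a common prefix of length $p_{n-1}$. So this shift is not periodic, and $Y'$ is not equicontinuous. By Theorem~\ref{thm:known}(2), $Y'$ is conjugate to a Toeplitz shift of topological rank two.
\end{proof}

\begin{example}\label{ex:irrational}
Consider the stationary diagram with two vertices at each level, heights $h_1=(1,1)$, and the order given by
\[
0\mapsto000011,\qquad1\mapsto0011 .
\]
It is simple and properly ordered, and its Vershik map is uniquely ergodic. As $2^{n-1}$ divides both heights at level $n$, the system factors onto the dyadic odometer. The incidence matrix has eigenvalues $\alpha=3+\sqrt5$ and $3-\sqrt5\in(0,1)$, so $\alpha h_n-h_{n+1}$ tends to $0$ geometrically. Since $f_{n+1}-f_n$ is a sum of at most five heights of level $n$, the functions $\exp(2\pi i\alpha f_n)$ converge uniformly. Their limit is an eigenfunction with eigenvalue $\exp(2\pi i\sqrt5)$.

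Theorem~\ref{thm:model} now gives a uniquely ergodic Toeplitz shift of topological rank two that has $\exp(2\pi i\sqrt5)$ as a measurable eigenvalue. By contrast, every measurable eigenvalue of a shift of finite Toeplitz rank is a root of unity \cite{BDM}. The spectrum therefore gives a third way to separate the two ranks, alongside the complexity in Section~\ref{sec:complexity} and the arithmetic of heights in Section~\ref{sec:LR}.
\end{example}

\end{document}
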